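\documentclass[aps,prl,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact plateau of the tangent modulus in a model of alkali silicate glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations show that the tangent modulus of alkali silicate glasses first drops under tension and then stays almost constant. This plateau has been attributed to modifiers that rearrange inside their cages, but neither its existence nor its height has been derived. Here we derive both for a non-linear network carrying two-state modifiers whose elastic and Coulomb interactions may be frustrated. If the site energies are spread evenly over a range that exceeds the barriers and the interactions, the model has an exact symmetry at any temperature and for any kinetics. Once the initial state is forgotten, this symmetry makes the softening, the switching probability and the induced angular heterogeneity strictly independent of strain. The softening is then a sum over self-avoiding paths. It does not depend on temperature, strain rate or barriers, and randomly signed Coulomb interactions drop out of it. We bound the strain at which the plateau begins and show that, in equilibrium, it survives smooth energy distributions and dipolar tails with controlled errors.
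\end{abstract}

\maketitle

Flaw-free oxide glasses sustain tensile strains of more than 10\%, and their strength is therefore set far outside the range of Hooke's law~\cite{gupta}. In this regime the tangent modulus $E_t=d\sigma/d\varepsilon$ depends strongly on composition. Silica stiffens under tension, whereas glasses that are rich in alkali soften~\cite{gupta,yuan}.

Zhang, Ispas and Kob found in simulations that this softening stops at a strain $\varepsilon_1\approx0.08$~\cite{zik}. Beyond it, $E_t$ of alkali-rich glasses is nearly constant until the sample yields. The Si--O topology hardly changes in this range, and few modifiers leave their cages. Two other quantities level off at the same strain: the probability that a modifier switches a bond, and the spread $\chi$ of the increments of the SiOSi angle. These authors postulated that the responses of the network and of the modifiers add up, and they related the plateau to a saturation of the vibrational amplitude of the modifiers. Their argument rests on the similarity of measured curves. It gives no expression for the plateau and no condition for its existence.

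Existing theories do not supply these. Non-affine expansions give the non-linear moduli around one reference state~\cite{karmakar,kaur}. Two-level and Preisach models give a constant response for a flat distribution of energies~\cite{phillips,preisach}, but they take the elements to be independent. Modifiers are only a few \AA{} apart, and their interactions have both signs, which makes the dynamics of even a few bistable elements intricate~\cite{paulsen}. The aim of this work is to obtain the plateau exactly in the presence of such interactions. All results are analytical and concern the model defined next. Proofs are given in the Methods and the Supplemental Information (SI).

We describe the rearrangements inside the cages by $N$ switches $s_i=\pm1$ in a volume $V$, with $n=N/V$. A switch is a choice between two bonding arrangements, and one ion may carry several. Eliminating the displacements of the network (see Methods) gives the energy
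\begin{equation}
H=Vf(\varepsilon)-\sum_i(h_i+p_i\varepsilon)s_i-\frac12\sum_{i\ne j}J_{ij}s_is_j .
\label{H}
\end{equation}
Here $f$ is the arbitrary non-linear free energy density of the network, $2h_i$ is the energy difference between the two arrangements, and $p_i$ is their coupling to strain. The symmetric matrix $J$, with $J_{ii}=0$, contains the elastic and Coulomb interactions. The stress is $f'(\varepsilon)-\sum_ip_is_i/V$. Measured over a strain increment $\Delta$, the tangent modulus is thus
\begin{equation}
E_t=E_{\rm net}(\varepsilon)-S(\varepsilon),\qquad
S(\varepsilon)=\frac1{V\Delta}\sum_ip_i\av{\Delta s_i},
\label{Et}
\end{equation}
where $\Delta s_i=s_i(\varepsilon+\Delta)-s_i(\varepsilon)$ and $E_{\rm net}=[f'(\varepsilon+\Delta)-f'(\varepsilon)]/\Delta$. The brackets average over the $h_i$ and the thermal noise at fixed values of all other parameters. We call $S$ the softening and set $k_B=1$.

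Switch $i$ feels the bias $y_i=h_i+X_i(t)+\sum_jJ_{ij}s_j$, where $X_i(t)=p_i\varepsilon(t)$ is the applied part. We make three assumptions.

(A1) For $|y_i|>b_i$ only the favored well exists, and the switch goes into it. For $|y_i|\le b_i$ the kinetics is arbitrary, and may be athermal, thermally activated or fully relaxed. The spinodal bias $b_i$ measures the barrier.

(A2) The $h_i$ are independent. The probability density of $h_i$ equals a constant $\nu_i/2$ on $[-W_i,W_i]$ and is arbitrary outside.

(A3) This window is wider than the barriers and interactions, $W_i>a_i\equiv b_i+\sum_j|J_{ij}|$.

We call a loading history admissible if $|X_i(t)|+a_i\le W_i$ for all $i$ and $t$. This holds for strains up to $\varepsilon_w=\min_i(W_i-a_i)/|p_i|$. Nothing is assumed about the signs of the $J_{ij}$, the geometry, or the correlations between $J$ and $p$.

\medskip
\noindent\textit{Result 1 (symmetry). Let $X(t)$ and $X(t)+x$ be admissible histories that differ by a time-independent vector $x$. Then:}

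\textit{(a) the joint distribution of all increments $s_i(t)-s_i(t')$ is the same for both;}

\textit{(b) at every time, $\av{s_i(t)}_{X+x}-\av{s_i(t)}_X=\sum_kR_{ik}x_k$, where}
\begin{equation}
R_{ik}=\sum_{i=i_0,i_1,\dots,i_l=k}\nu_{i_0}J_{i_0i_1}\nu_{i_1}\cdots J_{i_{l-1}i_l}\nu_{i_l}.
\label{R}
\end{equation}
\textit{The sum runs over all sequences of distinct switches from $i$ to $k$, that is, over self-avoiding paths. In particular $R_{ii}=\nu_i$.}
\medskip

This holds for finite $x$, for every $N$ and to all orders in $J$. The reason is that shifting a flat distribution only moves probability between values of $h_i$ for which the switch is permanently up or permanently down. Such a switch acts on the others as one more static shift, so the argument can be repeated with one switch fewer.

The closest earlier results concern irreversible dynamics with positive couplings. Sabhapandit, Shukla and Dhar found a linear magnetization and field-independent avalanches for the athermal random-field ferromagnet with uniform disorder, on a chain and on the three-coordinated Bethe lattice~\cite{ssd}. In the linear threshold model of social influence~\cite{kkt}, activation probabilities are sums over self-avoiding paths, obtained by deleting one node at a time~\cite{vk}. Those derivations use the fact that a flip is never undone. Result 1 needs no such property. It covers frustration, thermal activation, equilibrium and arbitrary histories, as a glass requires.

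We now let the strain grow at a constant rate, in steps $\delta$, and define
\begin{equation}
S_\infty=\frac1V\sum_{i,k}p_iR_{ik}p_k,\qquad S_0=\frac1V\sum_i\nu_ip_i^2 .
\label{Sinf}
\end{equation}
Let $s'$ be the state of the same sample when it is prepared at strain $-\Delta$ instead of $0$. The two histories differ by the shift $x=-p\Delta$, so Result 1(b) gives the identity
\begin{equation}
S(\varepsilon)=S_\infty+\frac1{V\Delta}\sum_ip_i\av{s_i'(\varepsilon)-s_i(\varepsilon)},\qquad \varepsilon+\Delta\le\varepsilon_w .
\label{memory}
\end{equation}
The softening can thus differ from the constant $S_\infty$ only as long as the sample remembers where the loading began. This memory can be bounded.

\medskip
\noindent\textit{Result 2 (plateau). Let $0\le\varepsilon\le\varepsilon_w-\Delta$ and all $p_i\neq0$.}

\textit{(i) If the switches are fully relaxed at each strain, then $S(\varepsilon)=S_\infty$.}

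\textit{(ii) If the kinetics is athermal and quasi-static and all $J_{ij}p_ip_j\ge0$, then $S(\varepsilon)=S_\infty$ for $\varepsilon>\varepsilon_*\equiv2\max_i(a_i/|p_i|)$.}

\textit{(iii) For any kinetics and any signs of the couplings, put $L=\varepsilon_*+\delta$ and $q=L\max_i\sum_{k:J_{ik}\ne0}\nu_k|p_k|$. If $q<1$, then}
\begin{equation}
|S(\varepsilon)-S_\infty|\le S_0\,\frac L\Delta\,\frac{q^{\,\varepsilon/L-1}}{1-q}.
\label{decay}
\end{equation}
\textit{In (i) and (ii) the joint distribution of all $\Delta s_i$ is independent of strain in the same range. In (iii) that of any fixed set of switches settles at the same exponential rate.}
\medskip

The height $S_\infty$ contains neither the barriers, nor the temperature, nor the strain rate, nor the initial state. These only decide where the plateau begins. The interactions enter through $\kappa=\max_i\nu_i\sum_j|J_{ij}|$, which is below one by (A3), and they obey $|S_\infty/S_0-1|\le\kappa/(1-\kappa)$.

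Self-avoidance has a further consequence. A hop of an ion changes an electric dipole as well as an elastic one, and inverting the local environment reverses only the former. It is therefore natural to write $J_{ij}=J^0_{ij}+\tau_i\tau_jJ^C_{ij}$, where $J^C$ is the Coulomb part and the signs $\tau_i=\pm1$ are independent and equally likely. A self-avoiding path contains no loop, and hence the average of $S_\infty$ over these signs is \emph{exactly} its value for $J^C=0$ (see SI). The Coulomb forces may reorder the events and trigger avalanches, but they leave the plateau height unchanged. A comparable insensitivity is known for the equilibrium compressibility in the mean-field theory of the Coulomb glass~\cite{muller}.

The approach to the plateau is explicit in the Preisach limit of independent athermal switches. For a sample prepared at the fictive temperature $T_f$ and for $\Delta\to0$,
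\begin{equation}
S(\varepsilon)=\frac1V\sum_i\nu_ip_i^2w_i,\qquad
w_i=\begin{cases}\big[1+e^{2(b_i-|p_i|\varepsilon)/T_f}\big]^{-1},&|p_i|\varepsilon<2b_i,\\ 1,&|p_i|\varepsilon>2b_i.\end{cases}
\label{preisach}
\end{equation}
For $T_f\to0$, identical $\nu_i$, $|p_i|=p$ and barriers spread evenly up to $b_{\max}$, this becomes $S=S_0\min(1,\varepsilon/\varepsilon_1)$ with $\varepsilon_1=b_{\max}/p$. The softening grows linearly and then stops, which is the shape reported in Ref.~\cite{zik}. After the bend, the slope of $E_t$ is that of the network alone. Hence $E_t$ is flat if $E_{\rm net}$ varies slowly, and it rises with a changed slope if the network stiffens. These are the behaviors observed for alkali-rich and alkali-poor glasses, respectively.

The symmetry also explains why different observables level off together. The counterpart of the bond-switching probability is the mean fraction $P$ of switches with $\Delta s_i\ne0$. The switches change each of the $N_\theta$ network angles by $\sum_iA_{\alpha i}\Delta s_i$, with coefficients $A_{\alpha i}$ fixed by the network, and we denote the mean square of this change by $\chi_{\rm sw}^2$. Both $P$ and $\chi_{\rm sw}$ depend only on the increments, so they share the plateau of $S$. If all $|p_i|=p$, case (ii) gives at every strain
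\begin{equation}
E_t=E_{\rm net}-\frac{2np}{\Delta}\,P .
\label{EP}
\end{equation}
If moreover the switches are independent and $\sum_\alpha A_{\alpha i}^2=A^2$, then to leading order in $\Delta$
\begin{equation}
E_t=E_{\rm net}-\frac{pN_\theta}{2A^2V\Delta}\,\chi_{\rm sw}^2 .
\label{Echi}
\end{equation}
The anti-correlation between modulus and heterogeneity thus becomes a linear law. No property of the cages varies with strain in our model. A saturation of the cage size is therefore not needed to produce any of the three plateaus.

Two idealizations deserve attention. A real distribution of energies is not exactly flat, and for $1/r^3$ interactions the sum in (A3) grows logarithmically with the sample size. In equilibrium both restrictions can be relaxed.

\medskip
\noindent\textit{Result 3 (smooth distributions). Consider the canonical ensemble at any $T>0$, with independent $h_i$ of density $\rho$. Put $\varphi(y)=\int\rho(h)\tanh[(h+y)/T]\,dh$. Suppose that $|\varphi'(y)/\nu-1|\le\eta$ for $|y|\le y_0\equiv\max_i(|p_i|\varepsilon+\sum_j|J_{ij}|)$, and that $(1+\eta)\kappa<1$. Then, with all $\nu_i=\nu$, $p_{\max}=\max_i|p_i|$ and $\Delta\to0$,}
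\begin{equation}
|S(\varepsilon)-S_\infty|\le\frac{n\nu p_{\max}^2\,\eta}{(1-\kappa)\,[1-(1+\eta)\kappa]} .
\label{smooth}
\end{equation}

For a centered Gaussian of width $w$ one may take $\nu=\varphi'(0)$ and $\eta=y_0^2/2w^2$. A broad distribution thus gives a quasi-plateau without any tuning.

\medskip
\noindent\textit{Result 4 (dipolar tails). Let the $h_i$ be uniform on $[-W,W]$ and let the switches be in their ground state. Split $J=J^S+J^L$, let $\kappa<1$ and $R$ refer to $J^S$, and put $\lambda=(1-\kappa)W$. Suppose that the spectral norm obeys $\|J^L\|<\lambda$ and that $\sum_{ij}(J^L_{ij})^2\le N\omega^2$ with $0<\omega\le W$. Define $\tilde p=(1-J^LR)^{-1}p$. For $|\varepsilon|\max_i|\tilde p_i|\le\lambda$,}
\begin{equation}
\Big|\av{H}-Vf(\varepsilon)-C+\tfrac12\varepsilon^2\,p\cdot R\tilde p\Big|\le Ne,\qquad
e=\sqrt{W\omega}\,\Big[4+\sqrt{9+2\ln(W/\omega)}\Big],
\label{tail}
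\end{equation}
\textit{where $C$ does not depend on $\varepsilon$.}
\medskip

Taking a second difference, the softening averaged over $\varepsilon\pm\Delta$ equals $p\cdot R\tilde p/V$ to within $4ne/\Delta^2$. For dipolar interactions of strength $J_0$, the split can be chosen such that $e/W$ is exponentially small in $W/J_0$, uniformly in $N$ (see SI). The tails then change the height of the plateau, but not its flatness at any order in $J_0/W$.

The theory can be tested in several ways. First, at fixed network structure, a change of strain rate should move $\varepsilon_1$ but leave $E_{\rm net}-E_t$ on the plateau unchanged. Second, Result 2 applies equally to unloading. After a transient the same plateau must reappear, and for independent athermal switches $E_t$ jumps to $E_{\rm net}$ at the reversal. Third, in the regime of Eq.~(\ref{Echi}) the switching part of $\chi^2$ is proportional to $\Delta$, whereas a smooth non-affine response gives $\Delta^2$. Finally, the total stress that the switches can relieve is at most $2np_{\max}$. The Na$_2$O--3SiO$_2$ samples of Ref.~\cite{zik} contain about $12.5$ Na atoms per nm$^3$, which gives 4~GPa per eV of $p_{\max}$ for one switch per ion. Relieving a few GPa therefore requires couplings of order 1~eV, the size known for two-level systems in glasses~\cite{phillips}.

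We have not fitted the model to data or verified (A1)--(A3) for an atomistic glass. The modulus $E_{\rm net}$ is an input, and the yielding that ends the observed plateau is not described. Switches that are faster than the loading are relaxed already at $\varepsilon=0$, so the model attributes the growth of $S$ below $\varepsilon_1$ to the slower ones. An unloading run would decide whether this is the case in the simulated glasses.

In conclusion, we have shown that caged, interacting modifiers with broadly distributed site energies soften a network by a strictly constant amount once their initial state is forgotten. This turns the mechanism proposed in Ref.~\cite{zik} into an exactly solvable model, with a formula for the height of the plateau, a bound on its onset, and a common cause for the plateaus of the modulus, the switching probability and the heterogeneity. Since only bistability and broad disorder enter, the same results should be relevant to other solids with mobile species in a rigid matrix.

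\bigskip
\noindent{\Large\bf Methods}

\noindent{\bf Elimination of the network}. Let $u$ collect the displacements of the network, including the lateral strains, from its configuration at axial strain $\varepsilon$ in the absence of switching forces. The model is defined by the energy
\[
Vf(\varepsilon)+\tfrac12u\cdot Ku-\sum_is_i(h_i+p_i\varepsilon+F_i\cdot u)-\tfrac12\sum_{i\ne j}J^d_{ij}s_is_j .
\]
Here $K$ is positive definite, $F_i$ is the force exerted by switch $i$, and $J^d$ is the direct interaction. We take $K$, $F_i$, $p_i$ and $J^d$ to be independent of strain. Integrating over $u$ gives Eq.~(\ref{H}), up to a constant, with $J_{ij}=J^d_{ij}+F_i\cdot K^{-1}F_j$. Linearizing an angle $\theta_\alpha$ in $u$ gives $A_{\alpha i}=\nabla\theta_\alpha\cdot K^{-1}F_i$.

\medskip
\noindent{\bf Kinetics}. A configuration is metastable if $s_iy_i\ge-b_i$ for all $i$, which includes the ground state. The initial state is drawn from the Boltzmann distribution at any $T_f\ge0$, restricted to the metastable configurations. Each time step consists of a change of $X$ followed by a fixed positive number of sweeps through the switches. An update replaces $s_i$ by $\Phi_i(s_i,y_i,\xi)$, where $\xi$ is a fresh random number. The rule $\Phi_i$ is arbitrary except that $\Phi_i={\rm sgn}\,y_i$ for $|y_i|>b_i$. Athermal quasi-static kinetics means that a switch flips only when this condition forces it to, and that there are enough sweeps to reach metastability. Full relaxation means that the state is drawn anew at every step from the same restricted Boltzmann distribution.

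These protocols share a \emph{clamping property}. If $h_k+X_k(t)>a_k$ at all times, then $y_k>b_k$ in every configuration, and so $s_k\equiv+1$. The other switches then evolve as in the system without $k$, with the history $X+J_k$, where $J_k$ is the constant vector $(J_{jk})_j$. Likewise, $h_k+X_k(t)<-a_k$ at all times gives $s_k\equiv-1$ and the history $X-J_k$.

\medskip
\noindent{\bf Proof of Result 1}. We use induction on the size of the set $B$ of switches that are present, the empty set being trivial. In the system $B$ the sum in $a_k$ runs over $B$ only. Let $M_B[g](X)$ be the average of a bounded function $g$ of the trajectory. Admissibility is a separate condition on each component, so it suffices to shift a single component $k\in B$ by $x_k$.

The trajectory depends on $h_k$ and $x_k$ only through $v=h_k+x_k$. Switch $k$ is clamped up if $v$ lies above the interval
\[
I=\big[-a_k-\max_tX_k(t),\ a_k-\min_tX_k(t)\big],
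\]
and clamped down if $v$ lies below it. Both histories are admissible, so $I$ and $I-x_k$ lie in $[-W_k,W_k]$. The density of $v$ on $I$ is therefore $\nu_k/2$ with and without the shift, and the contribution of $v\in I$ to the average does not change. The shift raises the probability of lying above $I$ by $\nu_kx_k/2$ and lowers that of lying below by the same amount. Since the other $h_j$ are independent of $h_k$, the change of $M_B[g]$ is
\begin{equation}
\frac{\nu_kx_k}2\Big\{M_{B\setminus k}[g_+](X+J_k)-M_{B\setminus k}[g_-](X-J_k)\Big\},
\label{step}
\end{equation}
where $g_\pm$ is $g$ with $s_k\equiv\pm1$. Removing $k$ lowers each $a_j$ by $|J_{jk}|$. Hence $X\pm J_k$ are admissible for $B\setminus k$. They differ by the constant vector $2J_k$, so the induction hypothesis applies to them.

For (a), let $g$ depend only on increments. A clamped switch has zero increments, so $g_+=g_-$, and this function depends only on the increments of the remaining switches. The braces vanish by induction.

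For (b), let $g=s_i(t)$. If $k=i$, the braces equal $2$. If $k\ne i$, they equal $2\sum_jR^{B\setminus k}_{ij}J_{jk}$ by induction. The change is thus $R^B_{ik}x_k$, with
\[
R^B_{ii}=\nu_i,\qquad R^B_{ik}=\sum_{j\in B\setminus k}R^{B\setminus k}_{ij}J_{jk}\nu_k\quad(k\neq i).
\]
This recursion appends $k$ to a path that avoids $k$, and its solution is Eq.~(\ref{R}). $\square$

\clearpage
\noindent{\Large\bf Supplemental Information}

\bigskip
\noindent{\bf 1. On the loss of memory}

Here we prove Result 2. All strains are multiples of $\delta$. We compare the actual run $s$, prepared at strain $0$, with a run $s'$ prepared at strain $-\varepsilon'\le0$. The two have the same $h_i$ and use the same random numbers at positive strains. The history of $s'$ is that of $s$ shifted by $-p\varepsilon'$.

By Result 1(b) with $\varepsilon'=\Delta$, we have $\av{s(\varepsilon+\Delta)}=\av{s'(\varepsilon)}+\Delta Rp$, which is Eq.~(\ref{memory}). By Result 1(a), the increments of $s$ starting at $\varepsilon+\varepsilon'$ have the same distribution as those of $s'$ starting at $\varepsilon$, provided that $\varepsilon+\varepsilon'+\Delta\le\varepsilon_w$. All claims thus follow from a bound on the probability that the two runs differ.

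\emph{Case (i).} At each strain both runs are drawn from the same distribution, so they can be taken to coincide.

\emph{Case (ii).} Relabel the states so that all $p_i>0$, and hence all $J_{ij}\ge0$. We use the no-passing argument of Ref.~\cite{sethna}. Starting from a metastable state the biases only increase, so switches only flip up. Call a set $D$ closed at strain $\varepsilon$ if, with exactly the switches in $D$ up, $y_i\le b_i$ for all $i\notin D$.

The set of up switches at strain $\varepsilon$ is closed and contains the initial one. It is the smallest such set. Indeed, if $D$ is another, the first switch outside $D$ to flip would contradict the closedness of $D$.

A switch that is initially up in either run has $h_i\ge-a_i$, by metastability. For $\varepsilon>\varepsilon_*$ it has $h_i+p_i\varepsilon>a_i$, and so it belongs to every closed set. In both runs the up switches therefore form the smallest closed set, and the runs coincide.

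\emph{Case (iii).} We use a space-time form of disagreement percolation~\cite{vdberg}. Let $I_k$ be the interval of strains $z\in[0,\varepsilon]$ with $|h_k+p_kz|\le a_k$. Its length is at most $L-\delta$. Whenever $s_k$ is updated or initialized at a strain $z\in[0,\varepsilon]$ outside $I_k$, it equals ${\rm sgn}(h_k+p_kz)$ in both runs.

Suppose that the runs differ at switch $i$ at strain $\varepsilon$, so that $\varepsilon\in I_i$. Consider the first moment, from strain $0$ on, at which they differ at $i$. Either this is at strain $0$, and then $0\in I_i$, or it is an update at some strain $z\in I_i$. In the second case the previous value of $s_i$ and the random number agreed. Hence the runs already differed at some $j$ with $J_{ij}\ne0$, and $I_j$ contains $z$ or $z-\delta$.

We repeat this step with $j$. The moments of first disagreement decrease strictly, so we obtain distinct switches $i=i_0,\dots,i_l$, each coupled to the next. They satisfy $\varepsilon\in I_{i_0}$ and $0\in I_{i_l}$, and consecutive intervals are at most $\delta$ apart. It follows that $(l+1)L\ge\varepsilon$.

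The probability that $\varepsilon\in I_i$ is $\nu_ia_i$. Given one interval of the chain, the next one, $I_k$, must meet an interval of length at most $L+\delta$. This confines $h_k$ to a part of the flat window of length at most $|p_k|(L+\delta)+2a_k\le2|p_k|L$, which has probability at most $\nu_k|p_k|L$. The $h_k$ along a chain are independent. Summing over all chains,
\[
{\rm Prob}[s_i(\varepsilon)\ne s_i'(\varepsilon)]\le\nu_ia_i\sum_{l\ge\varepsilon/L-1}q^l\le\nu_ia_i\,\frac{q^{\,\varepsilon/L-1}}{1-q}.
\]
Inserting this into Eq.~(\ref{memory}) and using $2a_i\le|p_i|L$ gives Eq.~(\ref{decay}). Applying it at $\varepsilon$ and $\varepsilon+\Delta$ gives the statement about the increments. $\square$

\bigskip
\noindent{\bf 2. On the height of the plateau and the related observables}

To bound $S_\infty-S_0$, take absolute values in Eq.~(\ref{R}) and drop the self-avoidance. The symmetric matrix $\sqrt{\nu_i}|J_{ij}|\sqrt{\nu_j}$ is similar to $\nu_i|J_{ij}|$, so its norm is at most $\kappa$. Paths with $l$ steps therefore contribute at most $\kappa^lS_0$, and the sum over $l\ge1$ gives the stated bound. Normalization implies $\nu_iW_i\le1$, so (A3) gives $\kappa<1$.

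For the Coulomb part, assume that (A3) holds for all choices of the signs and expand the weight of a path in $J^0$ and $J^C$. If a term contains $J^C$, consider its first Coulomb step along the path. The starting switch of that step belongs to no other Coulomb step. Its sign $\tau$ appears exactly once, and the term averages to zero.

Equation~(\ref{R}) can be checked in two cases. For two switches in the ground state with $h_i$ uniform on $[-W,W]$, one has $s_1={\rm sgn}(h_1+x_1+g)$, where $2g=|h_2+x_2+J|-|h_2+x_2-J|$. Direct integration gives $\av{s_1}=x_1/W+Jx_2/W^2$, as predicted. For a uniform chain, $\sum_kR_{ik}=\nu(1+\nu J)/(1-\nu J)$. This is the slope that follows from Eqs.~(4) and (5) of Ref.~\cite{ssd}.

For Eq.~(\ref{preisach}), take $p_i>0$. The switch flips at strain $\varepsilon$ if $h_i=b_i-p_i\varepsilon$ and it was initially down. The latter has probability $(1+e^{2h_i/T_f})^{-1}$ for $|h_i|<b_i$, and probability one for $h_i<-b_i$. Multiplying by the flux $\nu_ip_i/2$ and the jump $2p_i/V$ gives the result.

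In case (ii) with $|p_i|=p$, every flip contributes $2p$ to $\sum_ip_i\Delta s_i$, which gives Eq.~(\ref{EP}). For independent switches the terms $\av{\Delta s_i\Delta s_j}$ with $i\ne j$ are of order $\Delta^2$. Hence $\chi_{\rm sw}^2=4A^2(N/N_\theta)P+O(\Delta^2)$, and Eq.~(\ref{Echi}) follows.

\bigskip
\noindent{\bf 3. On smooth distributions of site energies}

To prove Result 3 we use a cavity recursion of the type introduced by Weitz~\cite{weitz} and applied to random fields in Ref.~\cite{helmuth}. Consider a subsystem $B$ with static applied biases $x$ that satisfy $|x_k|+\sum_{j\in B}|J_{kj}|\le y_0$. Let $m_i^B(x)$ be the thermal average of $s_i$ at fixed $h$, and let $Z_B(x)$ be the partition function. Summing over $s_i$ gives $m^B_i=\tanh[(h_i+x_i+g_i)/T]$, with
\[
g_i=\frac T2\ln\frac{Z_{B\setminus i}(x+J_i)}{Z_{B\setminus i}(x-J_i)}
=\frac12\int_{-1}^1dt\sum_{j\in B\setminus i}J_{ij}\,m_j^{B\setminus i}(x+tJ_i).
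\]
The field $g_i$ does not depend on $h_i$, and $|x_i+g_i|\le y_0$. The biases $x+tJ_i$ satisfy the above condition for $B\setminus i$.

Let $D^B_i=\sum_kp_k\,\partial m^B_i/\partial x_k$ and
\[
\Gamma_i^B=p_i+\frac12\int_{-1}^1dt\sum_{j\in B\setminus i}J_{ij}D_j^{B\setminus i}(x+tJ_i).
\]
Averaging over $h_i$ first, we find
\[
\av{D_i^B}=\av{\varphi'(x_i+g_i)\,\Gamma_i^B},\qquad
\av{|D_i^B|}=\av{\varphi'(x_i+g_i)\,|\Gamma_i^B|}.
\]
Since $\varphi'\le(1+\eta)\nu$, the second relation gives by induction on $|B|$
\begin{equation}
\av{|\Gamma_i^B|}\le\frac{p_{\max}}{1-(1+\eta)\kappa}.
\label{Gamma}
\end{equation}
By the first relation, $\av{D_i^B}$ then differs from $\nu\av{\Gamma_i^B}$ by at most $r_0=\nu\eta p_{\max}/[1-(1+\eta)\kappa]$.

Removing the first switch of a path shows that $(R^Bp)_i=\nu p_i+\nu\sum_jJ_{ij}(R^{B\setminus i}p)_j$. This is the recursion for $\av{D_i^B}$ without its error term. A second induction therefore gives $|\av{D_i^B}-(R^Bp)_i|\le r_0/(1-\kappa)$. For the full system at $x=p\varepsilon$ we have $S=\sum_ip_i\av{D_i}/V$, and Eq.~(\ref{smooth}) follows. $\square$

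For a centered Gaussian, $\varphi'$ is its convolution with an even, unimodal, positive kernel. Hence $e^{-y^2/2w^2}\le\varphi'(y)/\varphi'(0)\le1$, which gives the quoted value of $\eta$.

We record one consequence for the next section. For the uniform distribution on $[-W,W]$ one has $\varphi'\le1/W$ everywhere. Equation~(\ref{Gamma}) then holds with $\eta=0$ and $\nu=1/W$, for all $x$ and for any vector in place of $p$. The symmetric Hessian of $\av{T\ln Z(x)}$ thus has absolute row sums, and hence norm, at most $1/[(1-\kappa)W]$.

\bigskip
\noindent{\bf 4. On dipolar tails}

To prove Result 4 we treat $J^S$ exactly and show that mean-field theory is accurate for $J^L$. This follows the idea of Lebowitz and Penrose~\cite{lp}, with a spectral truncation as in Ref.~\cite{basak}.

Let $G(x)=\max_s[s\cdot(h+x)+\frac12s\cdot J^Ss]$, so that $\nabla\av G=\av s$. At $x=0$ this gradient vanishes by symmetry. Result 1, with $b_i=0$ and $T_f=0$, then gives
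\begin{equation}
\av{G(x)}=\av{G(0)}+\tfrac12x\cdot Rx\qquad\text{for }\max_i|x_i|\le\lambda .
\label{parab}
\end{equation}
Letting $T\to0$ in the Hessian bound of Sec.~3 shows that $\av{G(x)}-|x|^2/2\lambda$ is concave for all $x$. In particular $\|R\|\le1/\lambda$, so $\tilde p$ is well defined.

Put $x^*=\varepsilon\tilde p$ and $m=Rx^*$. Then $x^*=\varepsilon p+J^Lm$, and $|m_i|\le1$ because $m$ is a mean state. With $U(s)=s\cdot(h+x^*)+\frac12s\cdot J^Ss$ and $Q(s)=\frac12(s-m)\cdot J^L(s-m)$, the ground-state energy satisfies
\begin{equation}
Vf-H=\max_s[U(s)+Q(s)]-\tfrac12m\cdot J^Lm .
\label{split}
\end{equation}

Let $\Pi$ project on the eigenvectors of $J^L$ whose eigenvalues exceed $\sqrt{W\omega}$ in modulus. Its rank $r$ is at most $N\omega/W$. Since $|s-m|^2\le4N$, we have $|Q|\le\frac\lambda2|\Pi(s-m)|^2+2N\sqrt{W\omega}$. Define
\[
Y=\max_s\Big[U(s)+\frac\lambda2|\Pi(s-m)|^2\Big]-G(x^*).
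\]
Then
\begin{equation}
\big|\max_s[U+Q]-G(x^*)\big|\le Y+2N\sqrt{W\omega}.
\label{Ybound}
\end{equation}
The upper bound is immediate. The lower one follows by evaluating $U+Q$ at the maximizer $s_0$ of $U$, for which $\frac\lambda2|\Pi(s_0-m)|^2\le Y$.

Next we write $\frac\lambda2|\Pi(s-m)|^2$ as the maximum of $\psi\cdot(s-m)-|\psi|^2/2\lambda$ over $\psi$ in the range of $\Pi$. The maximizer lies in a ball of radius $2\lambda\sqrt N$, and missing it by a distance $d_0$ costs $d_0^2/2\lambda$. For $\zeta\le1$, this ball has a net of at most $(3/\zeta)^r$ points with $d_0=2\zeta\lambda\sqrt N$. Therefore
\[
Y\le2\zeta^2\lambda N+\max_{\psi\in\rm net}Y_\psi,\qquad
Y_\psi=G(x^*+\psi)-G(x^*)-\psi\cdot m-\frac{|\psi|^2}{2\lambda}.
\]
Concavity gives $\av{Y_\psi}\le0$. Changing one $h_i$ changes $Y_\psi$ by at most $4W$. The bounded-differences inequality~\cite{mcd} then gives $\av{\exp[t(Y_\psi-\av{Y_\psi})]}\le\exp(2NW^2t^2)$. Summing over the net and optimizing $t$, we obtain
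\[
\av{\max_{\psi\in\rm net}Y_\psi}\le\sqrt{8NW^2r\ln(3/\zeta)} .
\]
With $\zeta=(\omega/W)^{1/4}$ and $8\ln3<9$, the average of the right-hand side of Eq.~(\ref{Ybound}) is at most $Ne$. Finally, $x^*\cdot Rx^*-m\cdot J^Lm=\varepsilon\,p\cdot m=\varepsilon^2p\cdot R\tilde p$. Equations~(\ref{parab}) and (\ref{split}) now give Eq.~(\ref{tail}), with $C=-\av{G(0)}$. $\square$

To apply this to dipoles, let $|J_{ij}|\le J_0(d/r_{ij})^3$ for switches at least a distance $d$ apart, and let $J^L$ contain the pairs with $r_{ij}>\ell d$. Summing over shells gives $\kappa W\le cJ_0(1+\ln\ell)$ and $\omega\le cJ_0\ell^{-3/2}$, with a constant $c$. Elastic and electric dipole kernels have zero angular average, and the truncations of such kernels are uniformly bounded operators~\cite{stein}. Thus $\|J^L\|\le cJ_0$, independently of $N$ and $\ell$. For $J_0\ll W$ we choose $1+\ln\ell=W/2cJ_0$. Then $\kappa\le1/2$, the conditions on $J^L$ hold, and $e/W$ is exponentially small in $W/J_0$. This estimate is asymptotic, and we do not claim that its constants are useful at realistic values of $J_0/W$.

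\end{document}
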